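\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}_\tau}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\op}{\operatorname}

\begin{document}

\title[Positively Curved Connections]
{The Positively Curved Connections for Hermitian Lie Groups on Riemann Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{53C07, 14H60, 32M15}
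\keywords{Invariant cones, Fat connections, Toledo invariant, Higgs bundles}

\begin{abstract}
Let $G$ be a simple Lie group of Hermitian type and real rank $r$, and let
$C$ be an open invariant convex cone in its Lie algebra. Let $P$ be a
principal $G$-bundle with Toledo invariant $\tau$ over a compact Riemann
surface of genus $g\ge1$. This paper determines, for all $G$, $C$ and $P$,
whether $P$ has connections with curvature in $C$ and whether they form a
connected space. In tube type they exist exactly when $\tau\ge-r(2g-2)$,
and their space is connected exactly when the inequality is strict.
Outside tube type they exist either for all $P$ or exactly when
$\tau>-r(2g-2)$, according to the cone, and their space is always connected.
\end{abstract}
\maketitle

\section{Introduction and Results}
Let $X$ be a compact Riemann surface of genus $g\ge1$ with an area form
$\omega$. Let $G$ be a connected non-compact simple Lie group with finite
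center and real rank $r$. Its Lie algebra $\fg$ contains a non-empty open
invariant convex cone $C\ne\fg$ if and only if $G$ is of Hermitian type
\cite{Vi}. Fix such a cone. For a principal $G$-bundle $P$ over $X$, put
$$
\A_C(P)=\{D : D\mbox{ is a connection on }P\mbox{ and }F_D/\omega
\mbox{ takes values in }C\},
$$
with the $C^\infty$ topology. We call these connections positive.

Positivity is a form of Weinstein's fatness condition \cite{We}. The rays
in a minimal nilpotent orbit of $G$ form a compact contact manifold, which
is $\R{\mathbb P}^{2n-1}$ for $\op{Sp}(2n,\R)$ and $S^{2p-1}$ for
$\op{PU}(p,1)$. For the largest cone, a connection is positive precisely
when it makes the associated bundle a contact fibration with the prescribed
orientation \cite{Le}.

The two basic questions are when $\A_C(P)$ is non-empty and what its
components are. For flat connections, the corresponding questions lead to
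the Milnor--Wood inequality $|\tau|\le r(2g-2)$ for the Toledo invariant
\cite{BIW,BGR} and to the component counts of \cite{Go,Hi,Got,Xi,BGG}.
For circle bundles, the contact structures transverse to the fibers obey a
one-sided Milnor--Wood inequality, due to Sato--Tsuboi and to Giroux, who
also classified them \cite{ST,Gi}. To our knowledge, neither question about
$\A_C(P)$ has been answered for $g\ge1$ in any case beyond
$\fg={\mathfrak{sl}}(2,\R)$. We answer both for all groups and all cones.

Normalize the sign of $\tau$ so that positive connections which reduce to a
maximal compact subgroup have $\tau>0$. Let $h$ be the sum of the coroots
of $r$ strongly orthogonal positive non-compact roots. The precise
conventions are in Section~2.

\begin{thm}\label{thm:main}
Let $d=\tau+r(2g-2)$.
\begin{enumerate}
\item Suppose $G$ is of tube type. Then $\A_C(P)$ is non-empty if and only
if $d\ge0$, and it is connected if $d>0$.
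\item Suppose $G$ is of tube type and $d=0$. Then $\A_C(P)$ has the weak
homotopy type of the space of sections of a bundle over $X$ whose fiber is
the Shilov boundary. It has infinitely many components.
\item Suppose $G$ is not of tube type and $h\notin iC$. Then $\A_C(P)$ is
non-empty if and only if $d>0$, and it is then connected.
\item Suppose $G$ is not of tube type and $h\in iC$. Then $\A_C(P)$ is
non-empty and connected for every $P$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:sp}
A symplectic vector bundle of real rank $2n$ over $X$ has a connection with
positive definite curvature if and only if its degree is at least $n(1-g)$.
Above this degree such a connection is unique up to deformation. At this
degree the classes up to deformation and gauge equivalence correspond
bijectively to the isomorphism classes of real vector bundles of rank $n$
over $X$.
\end{cor}

So at the extremal degree there are $2^{2g}$ classes for $n=1$, infinitely
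many for $n=2$, and $2^{2g+1}$ for $n\ge3$.

For flat connections, the technique of reducing a component count to binary
Hodge bundles is that of \cite{Hi,Xi,BGG}. The invariant in (2) is the
topological part of the Cayley correspondence \cite{Got,BGR}. Those works
obtain holomorphic data from the harmonic metric of Corlette and Donaldson
\cite{Co,Do2}, and this requires flatness. Here the curvature is used as a
convex potential in the harmonic map equation. One half of the Higgs field
then becomes holomorphic, and the other half can be scaled to zero.

\subsection{The sphere}
For $g=0$ the two questions concern loops in $G$ with velocity in $C$.
Olshanski \cite{Ol} determined the cones which admit a contractible loop of
this kind, and his criterion is the one separating (3) from (4). Lalonde and
McDuff \cite{LM} raised the connectedness question for $\op{Sp}(2n,\R)$.
This paper does not treat $g=0$. The hypothesis $g\ge1$ is used throughout
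Section~4.

\section{Backgrounds and Preliminaries}

\subsection{The Hermitian Lie algebras}
Let $K\subset G$ be a maximal compact subgroup, $\fg=\fk\oplus\fp$ the
Cartan decomposition and $B$ the Killing form. Let $v\mapsto v^*$ be the
antilinear map of $\fg^\C$ which is $-1$ on $\fk$ and $1$ on $\fp$. Then
$\langle v,w\rangle=B(v,w^*)$ is a Hermitian product, and
$(\ad v)^*=\ad v^*$.

From now on we write $C$ for the cone $iC\subset i\fg$. There is a central
element $\zeta\in i\fk$, unique up to sign, with eigenvalues $\pm1$ on
$\fp^\C$. The eigenspaces $\fp^\pm$ are abelian and dual under $B$. The
$K$-average of an element of $C$ lies in $C$, so it is a non-zero multiple
of $\zeta$. We choose the sign with $\zeta\in C$.

\begin{thm}\label{thm:structure}
There are $e_1,\dots,e_r\in\fp^+$ with the following properties, where
$h_j=[e_j,e_j^*]$, $e=\sum e_j$, $h=\sum h_j$ and $\zeta_0=\zeta-h/2$.
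\begin{enumerate}
\item The $(e_j,h_j,e_j^*)$ are $K$-conjugate ${\mathfrak{sl}}_2$-triples
which commute with one another and with $\zeta_0$. Every element of $\fp^+$
is $K$-conjugate to some $\sum y_je_j$ with $y_j\ge0$.
\item The $K^\C$-orbits in $\fp^+$ are $O_0,\dots,O_r$, where $O_s$ consists
of the elements with exactly $s$ non-zero $y_j$. The closure of $O_s$ is
$O_0\cup\dots\cup O_s$. Moving the $y_j$ to $1$ gives a smooth
$K$-equivariant deformation retraction of the open orbit $O_r$ onto the
Shilov boundary $K\cdot e$.
\item $G$ is of tube type if and only if $\zeta_0=0$. In this case there is
a homogeneous polynomial $N$ of degree $r$ on $\fp^+$ with
$O_r=\{N\ne0\}$ and $O_{r-1}=\{N=0,\ dN\ne0\}$. It transforms under $K^\C$
by a character with differential
$$\chi=2B(\,\cdot\,,\zeta)/B(h_1,\zeta).$$
For $\fg={\mathfrak{sp}}(2n,\R)$, $N$ is the determinant of symmetric
matrices and $N^{-1}(1)\simeq\op{SU}(n)/\op{SO}(n)$. In the other cases
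$N^{-1}(1)$ is homotopy equivalent to $\op{SU}(n)$,
$\op{SU}(2n)/\op{Sp}(n)$, $S^n$ with $n\ge3$, or $E_6/F_4$, so it is
$2$-connected.
\item If $G$ is not of tube type, the complement of $O_r$ has complex
codimension at least $2$. With subscripts denoting eigenvalues of $\ad h$,
$$\fp^+=\fp^+_1\oplus\fg_2,\qquad
\fk^\C=\fk_{-1}\oplus\fl^\C\oplus\fk_1,$$
where $\fl$ is the Lie algebra of the centralizer $L$ of $h$ in $K$.
The center of $\fl$ is spanned by $ih$ and $i\zeta_0$. The centralizer $\fm$
of $\fg_2$ in $\fl$ is an ideal isomorphic to some ${\mathfrak u}(m)$, with
center $i\R\zeta_0$.
\end{enumerate}
\end{thm}
\begin{proof}
These facts are classical. See \cite{Lo,FK} and \cite[\S2]{BGR}. In (4),
$m=|p-q|$ for ${\mathfrak{su}}(p,q)$ and $m=1$ otherwise.
\end{proof}

Let $C_0$ be the closed convex cone generated by $\Ad(G)\zeta$, and let
$n_j^\pm=h_j\mp(e_j-e_j^*)$. Give $G/K$ the metric $B$. For $\Theta\in C$
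define a function on $G/K$ by
$$U_\Theta(aK)=B(\Theta,\Ad_a\zeta).$$
Its gradient at the base point is $[\zeta,\Theta]\in\fp$.

\begin{lemma}\label{lem:cone}
\mbox{}
\begin{enumerate}
\item $C+C_0\subset C$, and $B(\Theta,n)>0$ for $\Theta\in C$ and
$0\ne n\in C_0$.
\item $C_0$ contains $n_j^\pm$, $h_j$, and $[v,v^*]$ for all $v\in\fp^+$.
\item If $\Theta'+\Theta''\in C$ with $\Theta'\in i\fk$ and
$\Theta''\in i\fp$, then $\Theta'+t\Theta''\in C$ for $0\le t\le1$.
\item $U_\Theta$ has positive definite Hessian. Its derivative along unit
speed rays from the base point tends to $+\infty$, uniformly in the ray and
in $\Theta$ in a compact subset of $C$.
\item If $h\in C$, which always holds in tube type, then $[v,v^*]\in C$ for
all $v\in O_r$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $C_0\subset\overline C$, we have $C+C_0\subset C$. Averaging over $K$
gives $B(\Theta,\zeta)>0$. By invariance $B(\Theta,n)\ge0$ for $n\in C_0$,
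and the inequality is strict for $n\ne0$ because $C$ is open. This is (1).

Every $Y\in\fp$ is $K$-conjugate to some $\sum y_j(e_j+e_j^*)$, and for this
element
$$
e^{t\ad Y}\zeta=\zeta_0+\frac14\sum_j
\bigl(e^{2y_jt}n_j^++e^{-2y_jt}n_j^-\bigr).
$$
Taking one non-zero $y_j$, rescaling and letting $t\to\pm\infty$ shows
$n_j^\pm\in C_0$. Now $2h_j=n_j^++n_j^-$, and $[v,v^*]$ is conjugate to
$\sum y_j^2h_j\in(\min y_j^2)h+C_0$. This proves (2) and (5). The displayed
formula and (1) give (4). Finally, $\Theta'$ is the average of
$\Theta'+\Theta''$ over the circle $\exp(i\R\zeta)$, which gives (3).
\end{proof}

\subsection{The Higgs field of a connection}
For a connection $D$ put $\Theta(D)=iF_D/\omega$. A section $s$ of $P/K$
splits $D$ as $A+\Psi$, where $A$ is a $K$-connection and $\Psi=Ds$ is a
$\fp$-valued one-form. Write
$$\Psi=(\gamma+\beta)\,dz+(\gamma^*+\beta^*)\,d\bar z,\qquad
\gamma\in\fp^+,\quad\beta\in\fp^-.$$
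In pointwise formulas we take $\omega=i\,dz\wedge d\bar z$ at the point, and
$\nabla$ is the covariant derivative of $A$. Then
\begin{equation}\label{eq:curv}
\Theta(D)=\bigl(\Theta(A)+[\gamma,\gamma^*]-[\beta^*,\beta]\bigr)
+\bigl(\nabla_z\beta^*-\nabla_{\bar z}\gamma\bigr)
+\bigl(\nabla_z\gamma^*-\nabla_{\bar z}\beta\bigr),
\end{equation}
and the three terms lie in $i\fk$, $\fp^+$ and $\fp^-$. The tension field of
$s$ is
$$T(s)=\op{div}\Psi=\nabla_{\bar z}(\gamma+\beta)+\nabla_z(\gamma^*+\beta^*).$$
Therefore
\begin{equation}\label{eq:tension}
T(s)-[\zeta,\Theta(D)]=2\nabla_{\bar z}\gamma+2\nabla_z\gamma^*.
\end{equation}

Fix a reduction $s_0$ of $P$ to $K$. For a $K$-module $V$, let $P(V)$ be the
associated bundle. Let $\Omega$ be the canonical bundle of $X$. With $\chi$
given by the formula in Theorem~\ref{thm:structure}(3) for every $G$, the
Toledo invariant is
$$\tau=\frac1{2\pi}\int_X\chi(\Theta(A))\,\omega ,$$
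where $A$ is any $K$-connection.

\section{The Scaling of the Higgs Field and the Hodge Bundles}

\begin{prop}\label{prop:metric}
For each $D\in\A_C(P)$ there is a unique smooth section $s$ of $P/K$ for
which $\db_A\gamma=0$. It depends continuously on $D$.
\end{prop}
\begin{proof}
By \eqref{eq:tension}, the condition is
\begin{equation}\label{eq:pde}
T(s)=\op{grad}U_\Theta(s)
\end{equation}
with $\Theta=\Theta(D)$. We keep $D$ fixed and solve \eqref{eq:pde} for an
arbitrary smooth $C$-valued section $\Theta$.

For two sections $s,s'$ let $\rho$ be their fiberwise distance. Where
$\rho>0$, let $\nu,\nu'$ be the unit vectors at $s,s'$ pointing away from
each other. Since the distance function of $G/K$ is convex,
\begin{equation}\label{eq:dist}
\Delta\rho\ge\langle T(s),\nu\rangle+\langle T(s'),\nu'\rangle .
\end{equation}
This does not need flatness. At a given point, $\Delta$ and $T$ are sums of
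second derivatives along two orthogonal geodesics of $X$, and $D$ is trivial
along each of them.

If $s,s'$ both solve \eqref{eq:pde}, the right side of \eqref{eq:dist} is
positive by the strict convexity of $U_\Theta$. So $\rho$ has no positive
maximum, and $s=s'$.

For existence we use the continuity method. Split $\fg$ using $s_0$. The
equation $T(s_0)=[\zeta,\Theta_0]$ prescribes only the $i\fp$-part of
$\Theta_0$. Taking the $i\fk$-part to be a large multiple of $\zeta$, we
obtain a $C$-valued $\Theta_0$ for which $s_0$ is a solution. Put
$\Theta_t=(1-t)\Theta_0+t\Theta$.

The negative of the linearization of \eqref{eq:pde} is the sum of
$\nabla^*\nabla$, a curvature term and the Hessian of $U_{\Theta_t}$. The
curvature term is non-negative because $G/K$ has non-positive curvature, and
the Hessian is positive. So this self-adjoint elliptic operator is
invertible. Hence the set of $t$ admitting a solution is open, and solutions
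depend continuously on $D$ and $\Theta$.

It remains to bound the solutions uniformly in $t$. Apply \eqref{eq:dist}
with $s'=s_0$ at a positive maximum of $\rho$. This gives
$$\langle\op{grad}U_{\Theta_t}(s),\nu\rangle\le\max|T(s_0)|,$$
so $\rho$ is bounded by Lemma~\ref{lem:cone}(4). In local trivializations,
\eqref{eq:pde} is now the harmonic map equation up to terms of size
$O(1+|ds|)$. Suppose $\max|Ds|$ tends to infinity along a sequence of
solutions, and rescale by this factor around the maximum points. By the
$L^p$ estimates, a subsequence converges in $C^{1,\alpha}_{\rm loc}$ to a
non-constant harmonic map $f:\R^2\to G/K$ with bounded image. The squared
distance $u$ from $f$ to a fixed point is bounded and satisfies
$\Delta u\ge2|df|^2$. A bounded subharmonic function on $\R^2$ is constant,
so $df=0$, a contradiction. Thus $|Ds|$ is bounded, and elliptic regularity
bounds all higher derivatives.
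\end{proof}

\begin{defin}
A binary Hodge bundle is a pair $(A,\gamma)$, where $A$ is a $K$-connection
on the reduction $s_0$ and $\gamma$ is a $\db_A$-holomorphic section of
$P(\fp^+)\otimes\Omega$. It is positive at $x\in X$ if
$$\Theta(A)+\lambda[\gamma,\gamma^*]\in C\mbox{ at }x
\mbox{ for some }\lambda>0.$$
Let $\B$ be the space of those which are positive at every point.
\end{defin}

By Lemma~\ref{lem:cone}, the condition persists when $\lambda$ increases.
So one $\lambda$ serves for all of $X$ and for a whole compact family, and
$\B$ is open in the space of binary Hodge bundles. A $K$-connection is
determined by its $(0,1)$-part, which is arbitrary, and we often specify $A$
in this way.

\begin{prop}\label{prop:binary}
The spaces $\A_C(P)$ and $\B$ are weakly homotopy equivalent.
\end{prop}
\begin{proof}
Write the section of Proposition~\ref{prop:metric} as $\exp(Y)s_0$ with $Y$
a section of $P(\fp)$. The gauge transformations $\exp(-tY)$ deform $D$
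inside $\A_C(P)$ to a connection with $s=s_0$.

Now replace $\beta$ by $t\beta$, keeping $A$ and $\gamma$, and call the
result $D_t$. Write $\Theta(D)=\Theta'+\Theta''$ as in
Lemma~\ref{lem:cone}(3). Since $\gamma$ is holomorphic, \eqref{eq:curv} gives
$$\Theta(D_t)=\Theta'+t\Theta''+(1-t^2)[\beta^*,\beta].$$
For $0\le t\le1$ this lies in $C+C_0\subset C$. Hence $\A_C(P)$ deformation
retracts onto the set $\B'$ of binary Hodge bundles with
$\Theta(A)+[\gamma,\gamma^*]\in C$.

Multiplying $\gamma$ by constants $\ge1$ preserves both $\B'$ and $\B$, and
it moves every compact subset of $\B$ into $\B'$. So the inclusion
$\B'\subset\B$ is a weak equivalence.
\end{proof}

\section{The Deformation of Positive Hodge Bundles}

\subsection{The general position}
Let $(A,\gamma)\in\B$. Outside a finite set $Z$, the section $\gamma$ takes
values in a single orbit $O_k$. We call $k$ the rank of $\gamma$. Let
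$W\subset P(\fp^-)$ be the holomorphic sub-bundle which is the sheaf kernel
of
$$\ad\gamma:P(\fp^-)\longrightarrow P(\fk^\C)\otimes\Omega .$$
Outside $Z$, it is the annihilator of the tangent space $[\fk^\C,\gamma]$ of
$O_k$. In particular $W\ne0$ if $k<r$.

\begin{lemma}\label{lem:negative}
The induced metric on $W$ has negative curvature.
\end{lemma}
\begin{proof}
Let $0\ne\psi\in W_x$. Then $[\gamma,\psi]=0$, and $[\gamma^*,\psi]=0$
because $\fp^-$ is abelian. So $[\gamma,\gamma^*]$ annihilates $\psi$. With
$\Theta=\Theta(A)+\lambda[\gamma,\gamma^*]\in C$, we obtain
$$\langle[\Theta(A),\psi],\psi\rangle=\langle[\Theta,\psi],\psi\rangle
=-B(\Theta,[\psi^*,\psi])<0 .$$
The lemma follows because curvature decreases in holomorphic sub-bundles.
\end{proof}

\begin{prop}\label{prop:generic}
Every path component of $\B$ contains a pair for which $\gamma$ is transverse
to all the orbits $O_s$.
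\end{prop}
\begin{proof}
We first show that a rank $k<r$ can be raised. The linearization of the
equation $\db_A\gamma=0$ is
$$\Lambda(a,\eta)=\db_A\eta+[a,\gamma],$$
where $a$ is a $(0,1)$-form with values in $P(\fk^\C)$. By Serre duality, the
cokernel of $\Lambda$ is dual to the space of holomorphic sections $\psi$ of
$P(\fp^-)$ with $[\gamma,\psi]=0$. This space is $H^0(W)$, which vanishes by
Lemma~\ref{lem:negative}.

It follows that every smooth $(a,\eta)\in\ker\Lambda$ is tangent to a curve
in $\B$. Indeed, restrict the first variable to a finite-dimensional space
of smooth forms which contains $a$ and maps onto the cokernel of $\db_A$.
Then apply the implicit function theorem, elliptic regularity and the
openness of $\B$.

Since $\deg W<0$ and $g\ge1$, Riemann--Roch gives
$$\dim H^0(W^*\otimes\Omega)\ge-\deg W+(g-1)\op{rank}W>0 .$$
Lift a non-zero holomorphic section of $W^*\otimes\Omega$ to a smooth section
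$\eta$ of $P(\fp^+)\otimes\Omega$ which is holomorphic near $Z$. Then
$\db_A\eta$ is supported away from $Z$ and takes values in
$[\fk^\C,\gamma]$. So $\Lambda(a,\eta)=0$ for some smooth $a$. At a general
point $\eta$ is not tangent to $O_k$, and therefore the rank increases along
the corresponding curve.

We may thus assume $k=r$. Around each point of $Z$ choose a small disk with
holomorphic trivializations, and a cut-off function $\kappa$ equal to $1$
near the point. For small $v\in\fp^+$, the section
$\gamma_v=\gamma+\kappa v$ lies in $O_r$ wherever $\kappa\ne1$ in the disk.
Let $a_v$ be the solution of least norm of
$[a_v,\gamma_v]=-v\,\db\kappa$. It is smooth and tends to $0$ with $v$. So
$(\db_A+a_v,\gamma_v)$ is a family in $\B$ through the given pair. By Sard's
theorem, $\gamma+v$ is transverse to all orbits for almost all $v$.
\end{proof}

Let $\Gamma$ be the space of smooth sections of $P(\fp^+)\otimes\Omega$ with
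all values in $O_r$. By Theorem~\ref{thm:structure}(2), it deformation
retracts onto the space of sections of a bundle of Shilov boundaries.

\begin{lemma}\label{lem:open}
Suppose $h\in C$. Then $(A,\gamma)\mapsto\gamma$ is a homotopy equivalence
from $\{(A,\gamma)\in\B:\gamma\in\Gamma\}$ to $\Gamma$.
\end{lemma}
\begin{proof}
Positivity is automatic by Lemma~\ref{lem:cone}(5). Since
$[\fk^\C,\gamma]=\fp^+$, the connections making $\gamma$ holomorphic form a
non-empty affine space. The one which is pointwise nearest to a fixed
connection depends continuously on $\gamma$.
\end{proof}

\subsection{The groups of tube type}
Suppose $G$ is of tube type. Then $N(\gamma)$ is a section of a line bundle
$M$ of degree $d=\tau+r(2g-2)$. Call a smooth section $\gamma$ \emph{simple}
if, near each of its zeros, $N(\gamma)$ is the product of a holomorphic
coordinate and a nowhere vanishing smooth section. In a path of simple
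sections these factors are required to vary smoothly.

By Proposition~\ref{prop:generic}, every component of $\B$ contains a pair
with $\gamma$ simple. In particular, $\B$ is empty if $d<0$.

\begin{lemma}\label{lem:lift}
Every simple section, multiplied by a suitable positive function, occurs in a
pair in $\B$. Two pairs in $\B$ whose sections are joined by a path of simple
sections lie in the same path component.
\end{lemma}
\begin{proof}
Near a point of $O_{r-1}$ choose holomorphic coordinates $N,w_2,w_3,\dots$
on $\fp^+$. The vector fields of $\fk^\C$ generate the module spanned by
$N\partial_N$ and the $\partial_{w_j}$. Indeed, they span the tangent space
of $O_{r-1}$, while $h_r$ fixes $e_1+\dots+e_{r-1}$ and has $\chi(h_r)=2$.

If $\gamma$ is simple, then in a local trivialization $\db N(\gamma)$ is a
smooth multiple of $N(\gamma)$. So $\db\gamma+[a,\gamma]=0$ has smooth local
solutions $a$, also with parameters. The condition on $a$ is affine, so a
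partition of unity gives global solutions. Thus a path of simple sections
$\gamma_t$ lifts to a path $(A_t,\gamma_t)$ of binary Hodge bundles, and its
end points can be prescribed.

By Lemma~\ref{lem:cone}(5), these pairs are positive except possibly at the
$d$ zeros of $N(\gamma_t)$. For a real function $u$, the complex gauge
transformation $e^{u\zeta}$ replaces $\gamma$ by $e^u\gamma$ and $\Theta(A)$
by $\Theta(A)-(\Delta u)\zeta$. Choose $u_t$ continuously, with $-\Delta u_t$
positive and large at the zeros of $N(\gamma_t)$. The transformed path lies
in $\B$. If $(A_0,\gamma_0)\in\B$, then its transforms by $\sigma u_0$,
$0\le\sigma\le1$, also lie in $\B$ because $\zeta\in C_0$. The same holds at
the other end.
\end{proof}

\begin{prop}\label{prop:simple}
Simple sections exist if $d\ge0$. Any two of them are joined by a path if
$d>0$.
\end{prop}
\begin{proof}
Choose a smooth section $\delta$ of $M$ with $d$ zeros of the required form.
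It lifts through $N$ near the zeros, since $N$ is a submersion along
$O_{r-1}$. The lift extends over $X$, since $N^{-1}(1)$ is connected and
simply connected.

Now let $d>0$ and let $\gamma,\gamma'$ be simple. There are three steps.

Step 1: We arrange $N(\gamma)=N(\gamma')$. Any motion of $d$ distinct points
is induced by an isotopy of $X$ which is holomorphic near them. Lifting the
isotopy to the bundles by parallel transport moves $\gamma$ through simple
sections. So we may assume $N(\gamma')=fN(\gamma)$ for a smooth map
$f:X\to\C^*$. Moving one zero around a loop $c$ changes the winding number of
$f$ along a loop $c'$ by the intersection number of $c$ and $c'$. By
Poincar\'e duality we can make all winding numbers zero. Then $f=e^{ru}$ for
a complex function $u$, and we follow the path $e^{tu}\gamma$.

Step 2: We arrange $\gamma=\gamma'$ near the zeros. The orbit $O_{r-1}$ is
connected and $N$ is a submersion along it. So the two germs at a zero are
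joined by a path of germs with the same value of $N$. Multiplying the time
parameter by a cut-off function makes this a global deformation.

Step 3: Let $Y$ be the complement of small disks around the zeros. Over $Y$,
both $\gamma$ and $\gamma'$ are sections of one bundle with simply connected
fiber $N^{-1}(1)$, and they agree on $\partial Y$. The only obstruction to a
homotopy relative to $\partial Y$ is their difference class in
$H^2(Y,\partial Y;\pi_2)$, with local coefficients. This group is a quotient
of $\pi_2(N^{-1}(1))$. It vanishes unless $\fg={\mathfrak{sp}}(2n,\R)$ with
$n\ge2$. In that case it is cyclic and generated by the sphere
$\op{SU}(2)/\op{SO}(2)$.

It suffices to deform $\gamma$ so that the difference class changes by this
generator. As in Step 2, we may assume $\gamma=\op{diag}(z,1,\dots,1)$ near
one zero. Let $\phi(|z|)$ decrease from $\pi$ to $0$ across a small annulus,
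and let $R_\phi$ be the rotation by $\phi$ in the first two coordinates. The
sections $R_{t\phi}\gamma R_{t\phi}^{T}$ are simple, and for $t=1$ the section
differs from $\gamma$ only on the annulus. To compute the difference class we
may replace $z$ by $e^{i\theta}$. Cut the annulus along $\theta=0$ and divide
the upper $2\times2$ block by $e^{i\theta/2}$. It becomes
$$
\cos\frac\theta2\begin{pmatrix}1&0\\0&1\end{pmatrix}
+i\sin\frac\theta2
\begin{pmatrix}\cos2\phi&\sin2\phi\\ \sin2\phi&-\cos2\phi\end{pmatrix},
\qquad 0\le\theta\le2\pi,\quad 0\le\phi\le\pi .
$$
These are spherical coordinates on the sphere of symmetric matrices in
$\op{SU}(2)$. So the class is a generator.
\end{proof}

\begin{prop}\label{prop:extremal}
If $d=0$, then $\gamma\in\Gamma$ for every $(A,\gamma)\in\B$.
\end{prop}
\begin{proof}
If $\gamma$ has rank $r$, then $N(\gamma)$ is a non-zero holomorphic section
of a line bundle of degree $0$, so it has no zeros.

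Suppose the rank is $k<r$. Let $l\ge1$ be the order of vanishing of $N$ at
the points of $O_k$. The order is constant along $O_k$, so the Taylor term of
degree $l$ at such a point is a non-zero polynomial on the normal space of
$O_k$. Evaluating this term along $\gamma$ gives a non-zero holomorphic
section of
$$\op{Sym}^l(W\otimes\Omega^{-1})\otimes M .$$
Now $M$ has a flat metric, and $\Omega^{-1}$ has a metric of non-positive
curvature. By Lemma~\ref{lem:negative} the displayed bundle has negative
curvature, so it has no non-zero holomorphic section. This is a
contradiction.
\end{proof}

\subsection{The groups of non-tube type}
Suppose $G$ is not of tube type. The complement of $O_r$ has real codimension
at least $4$. Hence $\Gamma$ is non-empty and path connected. By
Proposition~\ref{prop:generic}, every component of $\B$ contains a pair with
$\gamma\in\Gamma$. Lemma~\ref{lem:open} therefore settles the case $h\in C$.

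Assume from now on that $h\notin C$. Then $h$ lies on the boundary of $C$, so
$$\Xi=\{\xi\in i\fg: B(\xi,h)=0\mbox{ and }B(\xi,\Theta)>0
\mbox{ for all }\Theta\in C\}$$
is a non-empty $L$-invariant convex cone.

\begin{lemma}\label{lem:xi}
We have $\zeta_0\in\Xi\subset i\fm$. Moreover $B(\xi,[b,b^*])\le0$ for all
$\xi\in\Xi$ and $b\in\fk_1$.
\end{lemma}
\begin{proof}
Let $\xi\in\Xi$. If $n\in C_0$ and $B(\xi,n)=0$, the non-negative function
$B(\xi,\Ad_an)$ has a minimum at $a=1$, so $[\xi,n]=0$. This applies to $h$.
It also applies to every $n_j^\pm$, since these add up to $2h$. Thus $\xi$
lies in $i\fl$ and commutes with $e$. The $L$-conjugates of $e$ span $\fg_2$
and $\Xi$ is $L$-invariant, so $\xi\in i\fm$. The $L$-average of $\xi$ is a
multiple of $\zeta_0$, and the multiple is positive because $B(\xi,\zeta)>0$.

By ${\mathfrak{sl}}_2$-theory, $\ad e$ is an isometry from $\fp^-_{-1}$ onto
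$\fk_1$, and it commutes with $\ad\xi$. Writing $b=[e,\psi]$, we get
$$B(\xi,[b,b^*])=\langle[\xi,b],b\rangle=\langle[\xi,\psi],\psi\rangle
=-B(\xi,[\psi^*,\psi])\le0.\qedhere$$
\end{proof}

Let $C_{\fm}=\{\Theta\in i\fm:B(\xi,\Theta)>0\mbox{ for all }\xi\in\Xi\}$.
By separation of convex sets, this is $i\fm\cap(C+\R h)$. It is an open
invariant convex cone containing $\zeta_0$.

\begin{lemma}\label{lem:compact}
Let $Q$ be a principal bundle over $X$ whose group is compact and connected
with Lie algebra $\fm$. Then $Q$ has connections with $\Theta\in C_{\fm}$ if
and only if the characteristic number $\int_XB(\zeta_0,\Theta)\,\omega$ is
positive. In that case they form a path connected set.
\end{lemma}
\begin{proof}
Necessity follows from $\zeta_0\in\Xi$. Conversely, let $c\zeta_0$, with
$c>0$, be the mean value of the central part of $\Theta$.

A connection on $Q$ amounts to a $\op U(1)$-connection together with a
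$\op{PU}(m)$-connection. Call it semi-stable if the latter defines the
projectivization of a semi-stable vector bundle. For $g\ge1$ the unstable
strata have positive complex codimension, so the semi-stable connections are
dense and path connected \cite{AB}.

We use the following facts about the Yang--Mills flow \cite{Do1},
\cite[Ch.~VI]{Ko}. It exists for all time and depends continuously on the
initial connection. The curvature satisfies
$\partial_t\Theta=-\nabla^*\nabla\Theta$. For a semi-stable initial
connection, $\max|\Theta-c\zeta_0|$ decreases to $0$.

The last fact proves existence. The maximum principle, applied to the
distance from a compact convex invariant set, shows that the flow preserves
the condition $\Theta\in C_{\fm}$. Given two connections satisfying it,
perturb them to semi-stable ones and join these by a semi-stable path. By
Dini's theorem, the whole path satisfies the condition after flowing for a
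finite time.
\end{proof}

\begin{prop}\label{prop:nontube}
The space $\B$ is non-empty if and only if $d>0$, and it is then path
connected.
\end{prop}
\begin{proof}
Let $(A,\gamma)$ be a binary Hodge bundle with $\gamma\in\Gamma$. The map
$O_r\to K\cdot e\to K/L$ reduces the structure group to $L$, and in this
reduction $\gamma$ takes values in $L^\C\cdot e\subset\fg_2$. Let $A'$ be the
$L$-connection obtained from $A$ by projection. The map $\ad\gamma$ vanishes
on $\fk_1$ and is injective on $\fk_{-1}$. So $\db_A\gamma=0$ means that
$$\db_{A'}\gamma=0,\qquad A=A'+b\,d\bar z-b^*dz\quad\mbox{with }b\in\fk_1 .$$
The $i\fl$-component of $\Theta(A)$ is $\Theta(A')+[b,b^*]$.

In the order defined by $C_0$, the element $[\gamma,\gamma^*]$ lies between
two positive multiples of $h$. So positivity means $\Theta(A)\in C+\R h$,
that is,
$$B\bigl(\xi,\Theta(A')+[b,b^*]\bigr)>0\quad\mbox{for all }\xi\in\Xi .$$
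By Lemma~\ref{lem:xi}, this persists as $b$ is scaled to $0$. It therefore
suffices to consider pairs with $b=0$.

Let $\fl'$ be the orthogonal complement of $\fm$ in $\fl$. It is the Lie
algebra of a closed connected normal subgroup $L'$. The connection $A'$ has
independent components in $\fl'$ and $\fm$. Holomorphy of $\gamma$ is an
affine condition on the first component. Since $[\fl'^{\,\C},\gamma]=\fg_2$,
it can be solved continuously in $\gamma$. The second component is a
connection on the associated $L/L'$-bundle, and positivity says exactly that
its curvature lies in $C_{\fm}$.

The space $\Gamma$ is path connected, and the $L$-reductions along a path are
identified by a path of gauge transformations. By Lemma~\ref{lem:compact}, it
remains to show that $d$ is a positive multiple of
$\int_XB(\zeta_0,\Theta(A'))\,\omega$.

Write
$$\chi=\frac{2B(\,\cdot\,,\zeta_0)}{B(h_1,\zeta)}+\chi',\qquad
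\chi'=\frac{B(\,\cdot\,,h)}{B(h_1,\zeta)}.$$
Both $\chi'$ and the trace on $\fg_2$ vanish on $[\fl,\fl]$ and on $\zeta_0$.
Their values at $h$ are $2r$ and $2\dim\fg_2$. Also $(\ad\gamma)^2$ is an
isomorphism from $P(\fg_2)^*$ to $P(\fg_2)\otimes\Omega^2$, so
$\deg P(\fg_2)=-(2g-2)\dim\fg_2$. Hence $\chi'$ contributes $-r(2g-2)$ to
$\tau$, and the first term of $\chi$ contributes $d$.
\end{proof}

By Proposition~\ref{prop:binary}, it is enough to prove
Theorem~\ref{thm:main} for $\B$. Part (1) follows from
Proposition~\ref{prop:generic}, Lemma~\ref{lem:lift} and
Proposition~\ref{prop:simple}. In part (2), Proposition~\ref{prop:extremal}
and Lemma~\ref{lem:open} identify $\B$ with $\Gamma$ up to homotopy.
Multiplying $\gamma$ by a map $f:X\to\C^*$ multiplies $N(\gamma)$ by $f^r$,
so $\Gamma$ has infinitely many components. Part (3) is
Proposition~\ref{prop:nontube}, and part (4) was proved at the start of this
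subsection.

For $G=\op{Sp}(2n,\R)$ we have $P(\fp^+)=\op{Sym}^2V$, where $V$ is the
symplectic bundle with a compatible complex structure, and $\tau=2\deg V$.
When $d=0$, the elements of $\Gamma$ are the $\op O(n,\C)$-structures on the
topologically trivial bundle $V\otimes\Omega^{1/2}$. Up to homotopy and gauge
equivalence, these are the real vector bundles of rank $n$ over $X$, all of
which have trivial complexification. This proves Corollary~\ref{cor:sp}.

\end{document}
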